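# How many one-dimensional fields does an optical fiber need? A non-perturbative dimensional reduction with the optimal number of fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum field in an axially symmetric cavity is an infinite tower of massive 1+1 dimensional subfields. Existing dimensional reductions keep a few of them and test the outcome at leading order in the coupling. Here we treat the problem to all orders. We show that slowly switched probes sense the heavy subfields only through a correlation function in imaginary time, up to an exponentially small remainder. This identifies a norm that bounds the error in the full state of the probes, and it lets us replace the heavy subfields by a few effective fields with new masses and couplings. Consider probes of size $\sigma$ interacting for a time $T$ in a fiber of width $R$. To reach error $\varepsilon$, any truncation needs at least of order $R/\sigma$ subfields. Our reduction needs a number of fields polynomial in $\ln(R/\sigma)$ and $\ln(T/R\varepsilon)$, at any fixed coupling strength. For long interactions the number is asymptotic to $\pi^{-2}\ln(R/\sigma)\ln(T/R\varepsilon)$, and we prove that no model of free 1+1 dimensional fields does better.

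## I. Introduction

An atom in a thin fiber can radiate into only a few transverse modes, so it is tempting to forget the rest. But the atom is also far smaller than the fiber, and its near field is built from a great many transverse modes. Can a few 1+1 dimensional fields get both the radiation and the near field right? If so, how few?

Building on [1], Grimmer, Lopp and Martín-Martínez [2] decomposed a cavity field exactly into massive *subfields*. They defined dimensional reduction as a truncation of this tower, and measured its error in a norm derived from the leading-order transition probabilities of an Unruh-DeWitt probe. Ströhle and Lopp [3] extended the decomposition and its truncation to the electromagnetic field.

Leading-order transition probabilities count real quanta, and they miss the virtual cloud around the probe. We will exhibit an experiment in which the norm of [2] accepts a single subfield, although a faithful truncation needs of order $R/\sigma$ of them. The remedy is to merge the heavy subfields rather than discard them. We will prove that polylogarithmically many fields then suffice, to all orders in the coupling, and we will determine the optimal number asymptotically.

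Non-perturbative bounds for changing a bosonic environment are known [4–6], as are guarantees for discretizing one [7,8] or replacing it by damped modes [9]. They rest on approximating the environment in real time, which in a closed cavity means following undamped oscillations at frequencies up to $1/\sigma$. Our bound requires agreement only in imaginary time. Logarithmic compression is known for imaginary-time Green's functions [10], for equilibrium states of fermionic impurity models [11,12], and for classical waveguides [13]. We borrow its tools, namely Gaussian quadrature (see also [14]) and rational approximation [15,16]. What is new is the control of interacting real-time dynamics by these tools, a single set of fields that serves every axial momentum, and the matching lower bound.

The paper is organized as follows. Sec. II sets up the model. Sec. III derives the non-perturbative norm, and Sec. IV verifies its hypothesis for Gaussian switching. Sec. V constructs the effective fields. Sec. VI counts the fields needed for Gaussian probes in a fiber, and Sec. VII concludes.

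## II. Probes, subfields and the mass measure

Set $\hbar=c=1$. Consider a real scalar field in the cavity $\Gamma\times[0,L]$, with Dirichlet conditions at the two ends. The axial modes are $e_n(z)=\sqrt{2/L}\,\sin k_nz$, with $k_n=n\pi/L$. Let $\psi_j(\mathbf y)$ be real orthonormal transverse eigenfunctions and $m_j$ the corresponding subfield masses [2]. Until Sec. VI, the dimension of $\Gamma$ and its boundary conditions are arbitrary, provided the transverse spectrum is discrete and nonnegative.

The probes form a finite-dimensional system and share a real transverse profile $F=\sum_jF_j\psi_j\in L^2(\Gamma)$. In the interaction picture,

$$
H_{\rm I}(t)=\sum_n\mu_n(t)\otimes\Phi_n(t),\qquad \Phi_n(t)=\int d\mathbf y\,dz\,F(\mathbf y)e_n(z)\phi(t,\mathbf y,z). \tag{1}
$$

The Hermitian operators $\mu_n(t)$ contain the couplings, switching functions and axial profiles. We assume $(\sum_n\|\mu_n(t)\|^2)^{1/2}\le b(t)$ for some $b\in L^1\cap L^2$.

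The initial state $\Psi_0$ is a probe state times the field vacuum. We take the probe state to be pure by adding an inert reference system, so the bounds below also hold in diamond norm.

The field enters only through $\langle\Phi_n(t)\Phi_{n'}(0)\rangle=\delta_{nn'}G_{k_n}(t)$, where

$$
G_k(t)=\int\rho(dm)\,\frac{e^{-i\omega t}}{2\omega},\qquad \omega=\sqrt{k^2+m^2},\qquad \rho=\sum_jF_j^2\,\delta_{m_j}. \tag{2}
$$

We call $\rho$ the *mass measure*. Its total weight is $\|F\|^2$.

An *$N$-field model* replaces $\rho$ by $\rho'=\sum_{i=1}^Nc_i\delta_{m_i'}$, with $c_i\ge0$, and leaves the probes unchanged. It consists of $N$ ordinary Klein-Gordon fields $\phi_i$ in 1+1 dimensions, with the probes coupled to $\sum_i\sqrt{c_i}\,\phi_i$. A truncation is the special case in which $\rho'$ is a restriction of $\rho$. The *error* of a model is the trace distance $\frac12\|\varrho-\varrho'\|_1$ between the exact and approximate final states of the probes.

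## III. The dynamically relevant norm beyond perturbation theory

Let $U_{\rm I}$ be the interaction-picture propagator. Define the Heisenberg operators $\mu_n^{\rm H}(t)=U_{\rm I}(t,-\infty)^\dagger\mu_n(t)U_{\rm I}(t,-\infty)$ and the vectors $J_n(t)=\mu_n^{\rm H}(t)\Psi_0$.

We call the interaction *$(E,\tau)$-slow* if each $J_n$ extends holomorphically to the strip $0<\operatorname{Im}t<\tau$, continuously up to its boundary, with

$$
\Big(\sum_n\|J_n(t+iv)\|^2\Big)^{1/2}\le b(t)\,e^{Ev},\qquad 0\le v\le\tau. \tag{3}
$$

Physically, this says that the probes rarely emit quanta of energy much above $E$.

For a finite signed measure $\delta\rho$ supported on $[M,\infty)$, with $M>E$, define

$$
\|\delta\rho\|_E=\int_0^\infty dv\,e^{Ev}\,\sup_{k\ge0}\left|\int\delta\rho(dm)\,\frac{e^{-v\omega}}{2\omega}\right|. \tag{4}
$$

**Result 1.** *Let $\delta\rho=\rho'-\rho$ be supported on $[M,\infty)$, with total variation $|\delta\rho|$. Suppose the interaction is $(E,\tau)$-slow, with $E<M$, for every measure $\rho_\theta=\rho+\theta\,\delta\rho$, $0\le\theta\le1$. Then*

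$$
\tfrac12\|\varrho-\varrho'\|_1\le2\|b\|_2^2\,\|\delta\rho\|_E+\|b\|_1^2\,\frac{|\delta\rho|}{2M}\,e^{-(M-E)\tau}. \tag{5}
$$

To prove this we interpolate between the two covariances, as in Gaussian comparison arguments [17]. Each $\rho_\theta$ is positive and so describes a unitary model.

Let $O$ be a probe observable with $\|O\|\le1$. Expand its final expectation value in the Dyson series and apply Wick's theorem. The terms with $r$ contractions sum to at most $(2\|b\|_1^2\sup|G|)^r/r!$ in absolute value. We may therefore differentiate in $\theta$ term by term.

The derivative replaces one contraction by $\delta G$, the correlator (2) of $\delta\rho$. Its two ends lie both in the ket, both in the bra, or one in each. Resumming the remaining contractions gives

$$
\frac{d\langle O\rangle}{d\theta}=2\operatorname{Re}\sum_n\int dt\,\big\langle\Psi_0\big|\,[\mu_n^{\rm H}(t),O^{\rm H}]\,Y_n(t)\big\rangle,\qquad Y_n(t)=\int_{-\infty}^tds\,\delta G_{k_n}(t-s)J_n(s). \tag{6}
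$$

Here $O^{\rm H}=U_{\rm I}(\infty,-\infty)^\dagger O\,U_{\rm I}(\infty,-\infty)$, and all Heisenberg operators refer to $\rho_\theta$. Consequently

$$
\Big|\frac{d\langle O\rangle}{d\theta}\Big|\le4\int dt\,b(t)\Big(\sum_n\|Y_n(t)\|^2\Big)^{1/2}. \tag{7}
$$

The function $\delta G_k(t-s)$ is bounded and holomorphic for $\operatorname{Im}s>0$, so we can lift the contour in $Y_n$:

$$
Y_n(t)=-i\int_0^\tau dv\,\delta G_{k_n}(-iv)J_n(t+iv)+\int_{-\infty}^tds\,\delta G_{k_n}(t-s-i\tau)J_n(s+i\tau).
$$

The vertical segment at $-\infty$ vanishes along any sequence on which $b\to0$.

By (3), the first term has norm at most $b(t)\|\delta\rho\|_E$ as a sequence in $n$. In the second term $|\delta G|\le|\delta\rho|e^{-M\tau}/2M$, so its norm is at most $|\delta\rho|e^{-(M-E)\tau}(2M)^{-1}\int_{-\infty}^tb$. Insert these bounds in (7), integrate over $\theta$, and take half the supremum over $O$. This gives (5).

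The norm (4) contains no oscillating factor. Very different mass spectra can therefore be close in it.

## IV. Gaussian switching is slow at any coupling

Result 1 is useful only if $E$ stays far below $1/\sigma$. This is not obvious, because the energy stored in the cloud of a small probe is itself of order $g^2/\sigma$.

Consider static probes with Hamiltonian $H_{\rm P}$, commuting Hermitian monopoles $\mu_a$, and real axial profiles $f_a=\sum_nf_{an}e_n\in L^2$. Then

$$
\mu_n(t)=\chi(t)\,e^{iH_{\rm P}t}\bar\mu_ne^{-iH_{\rm P}t},\qquad \bar\mu_n=\sum_af_{an}\mu_a,\qquad \chi(t)=e^{-t^2/2T^2}.
$$

We take $b=\beta\chi$, where $\beta^2=\sum_n\|\bar\mu_n\|^2$. The number of quanta in the static cloud and its binding energy are described by

$$
\hat A=\sum_n\bar\mu_n^2\int\frac{\rho(dm)}{2\omega^3},\qquad \hat W=\sum_n\bar\mu_n^2\int\frac{\rho(dm)}{2\omega^2}, \tag{8}
$$

with $k=k_n$ in the $n$th term.

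**Result 2.** *Let $\rho$ be any finite positive atomic measure. Suppose that $\|\hat A\|\le A$ and $\|\hat W\|\le W$, and that the spectra of $H_{\rm P}$ and $\hat W$ have diameter at most $\Omega$. Then the interaction is $(E,\tau)$-slow with*

$$
\tau=\frac{cT}{1+A},\qquad E=C(1+A)\left[\frac1T+\Omega\sqrt{\ln(2+W/\Omega)}\right], \tag{9}
$$

*where $c,C>0$ are absolute constants.*

The large energy $W$ thus enters only through a logarithm. The proof combines the polaron displacement with evolution along a path in complex time, a device familiar from adiabatic theory [18].

### A. Evolution in complex time

Shift $H_{\rm P}$ so that $0\le H_{\rm P}\le\Omega$, and let $H_0$ be the free Hamiltonian of probes and field. We first keep finitely many field modes, enough that $\hat W$ has spectral diameter at most $2\Omega$.

We work on the dense space of vectors with $\|r^{\hat N}\Psi\|<\infty$ for all $r$, where $\hat N$ is the number operator. On this space the Dyson series converges along paths in any horizontal strip and depends only on the endpoints. Exponentials of operators linear in $a,a^\dagger$ preserve the space. In particular,

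$$
\Xi(\zeta)=U_{\rm I}(\infty,\zeta)\,e^{iH_{\rm P}\zeta}\bar\mu_ne^{-iH_{\rm P}\zeta}\,U_{\rm I}(\zeta,-\infty)\Psi_0
$$

is entire and bounded in horizontal strips. For real $t$ we have $J_n(t)=\chi(t)U_{\rm I}(\infty,-\infty)^\dagger\Xi(t)$ and $\|\Xi(t)\|\le\|\bar\mu_n\|$.

To bound $\Xi(s+i\tau)$, use the descending path

$$
\zeta(t)=t+i\tau+\frac{i\tau}{\pi}\Big(\arctan\frac sT-\arctan\frac tT\Big).
$$

It passes through $s+i\tau$ and stays in $0<\operatorname{Im}\zeta<2\tau$. Its derivative is $\dot\zeta=1-i\kappa$, where

$$
\kappa(t)=\frac{\kappa_0}{\pi(1+t^2/T^2)},\qquad \kappa_0=\frac\tau T\le1.
$$

Let $p(t)=\operatorname{Im}\chi(\zeta(t))$. Since $\chi$ is real on the real axis, both $|p|$ and $T|\dot p|$ are at most $C\kappa_0(1+t^2/T^2)e^{-t^2/2T^2}$. Hence

$$
\frac{p^2+T^2\dot p^2}{\kappa}\le C\kappa_0\,e^{-t^2/2T^2}. \tag{10}
$$

In a joint eigenspace of the $\bar\mu_n$, each field mode has a real coupling $u$. The sums $\sum u^2/\omega^2$ and $\sum u^2/\omega$ over modes are the eigenvalues of $\hat A$ and $\hat W$. Put $\xi=\chi u/\omega$ and $w=\|\hat W\|$. The Schrödinger Hamiltonian is then

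$$
H=K+B-w\chi^2,\qquad K=\sum_{\rm modes}\omega(a^\dagger+\xi)(a+\xi),\qquad B=H_{\rm P}+\chi^2(w-\hat W).
$$

Note that $\|B\|\le C\Omega$ on the path. Over the whole path the scalar term contributes $\exp(iw\int\chi^2d\zeta)$. This is a pure phase by Cauchy's theorem, so we drop it.

Let $U$ be the propagator of $\dot\Psi=-(i+\kappa)(K+B)\Psi$. Up to that phase,

$$
\Xi(s+i\tau)=\lim_{t\to\infty}e^{iH_0\zeta(t)}\,U(t,s)\,\bar\mu_n\,U(s,-t)\,e^{-iH_0\zeta(-t)}\Psi_0. \tag{11}
$$

The leftmost factor is a contraction, and $\|e^{-iH_0\zeta(-t)}\Psi_0\|\le e^{2\Omega\tau}$. It remains to bound $U$.

### B. Bounding the propagator

Consider first the propagator $U_K(t_2,t_1)$ generated by $K$ alone. For each mode choose a real Lipschitz function $\eta$ that vanishes at $t_1$ and $t_2$. Multiply the state by $\exp[(\operatorname{Re}\xi+i\eta)(a^\dagger-a)]$, which is unitary at both endpoints.

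Write $\delta=\operatorname{Im}\xi-\eta$. The transformed generator for this mode is

$$
(\operatorname{Re}\dot\xi+i\dot\eta)(a^\dagger-a)-(i+\kappa)\,\omega\,(a^\dagger+i\delta)(a+i\delta).
$$

Completing the square shows that its Hermitian part satisfies

$$
-\kappa\omega a^\dagger a+(\omega\delta+i\dot\eta)a^\dagger+(\omega\delta-i\dot\eta)a+\kappa\omega\delta^2\;\le\;\frac{2\omega\delta^2+\dot\eta^2/\omega}{\kappa}. \tag{12}
$$

We choose $\eta$ according to the frequency of the mode.

- If $\omega T\le1$, take $\eta=0$. By (10), the time integral of the right side of (12) is at most $C\kappa_0u^2/\omega^2$.
- If $\omega T>1$, take $\eta=r\operatorname{Im}\xi$ with $r(t)=\min\{1,\omega(t-t_1),\omega(t_2-t)\}$. Both $\delta$ and $\dot r$ vanish outside a set of length $2/\omega$. The integral is therefore at most

$$
\frac{u^2}{\omega^2}\left[8\sup_t\frac{p^2}{\kappa}+\frac2\omega\int dt\,\frac{\dot p^2}{\kappa}\right]\le C\kappa_0\frac{u^2}{\omega^2}.
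$$

Summing over modes gives $\|U_K(t_2,t_1)\|\le e^{C\kappa_0A}$ for all $t_1<t_2$. Choose $\kappa_0=c/(1+A)$ so that this is at most $e$. Duhamel's formula in $B$ and Grönwall's inequality then give

$$
\|U(t_2,t_1)\|\le e^{1+C\Omega(t_2-t_1)}. \tag{13}
$$

We use (13) on $|t|\le T_1$, where $T_1=T\sqrt{2\ln(2+W/\Omega)}$.

For $|t|>T_1$ we instead use (12) with $\eta=0$ for every mode, together with $-\kappa H_{\rm P}\le0$. The Hermitian part of $-(i+\kappa)(K+B)$ is then at most

$$
2Wp^2/\kappa+C\Omega|\chi|^2\le C(W+\Omega)e^{-t^2/2T^2}.
$$

Its integral over $|t|>T_1$ is at most $C\Omega T$. Equation (11) now yields

$$
\|\Xi(s+i\tau)\|\le\|\bar\mu_n\|\,e^{2+C\Omega T_1}.
$$

By the three-lines theorem, $\|\Xi(t+iv)\|\le\|\bar\mu_n\|e^{(2+C\Omega T_1)v/\tau}$ for $0\le v\le\tau$. Since also $|\chi(t+iv)|\le\chi(t)e^{v/T}$, we obtain (3) with the parameters (9).

Finally we remove the mode cutoff. The Dyson series shows that $\Xi$ converges uniformly on the real axis. Our bounds do not depend on the cutoff, so the three-lines theorem applied to differences gives uniform convergence for $0\le v\le\tau/2$. Halving $c$ completes the proof of Result 2.

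## V. Compressing the heavy subfields

We now construct a few fields that are close to the whole heavy tower in the norm (4). We need Zolotarev's theorem in the following form [16, Cor. 3.2 and Thm. 3.3]. For $0<x_-<x_+$ and $n\ge1$, there are points $x_1,\dots,x_n\in[x_-,x_+]$ such that

$$
\mathcal B(x)=\prod_{i=1}^n\frac{x-x_i}{x+x_i}\quad\text{obeys}\quad\max_{[x_-,x_+]}|\mathcal B|\le2\exp\left(-\frac{\pi^2n}{2\ln(4x_+/x_-)}\right). \tag{14}
$$

Fix $M\ge4E$ and $\Lambda>M$. Put $x=m-M/2$, and apply (14) on $[M/2,\Lambda]$ with $n=2N-1$. Let $\Pi=\prod_i(x+x_i)$. The reduced measure $\rho'$ is built in three steps.

1. Keep the subfields with $m_j<M$.
2. Discard those with $m_j>\Lambda$.
3. On $[M,\Lambda]$, take the $N$-point Gaussian quadrature rule for the positive measure $\rho/\Pi$, and multiply its weights by $\Pi$. If $\rho$ has at most $N$ atoms there, keep them instead.

The new masses lie in $[M,\Lambda]$ and the new weights are positive. The rule is exact for any polynomial of degree at most $2N-1$ divided by $\Pi$. In particular it preserves the total weight on $[M,\Lambda]$.

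**Result 3.** *This measure satisfies $|\rho'-\rho|\le2\|F\|^2$ and*

$$
\|\rho'-\rho\|_E\le\frac{8\|F\|^2}{M^2}\exp\left(-\frac{\pi^2(N-\frac12)}{\ln(8\Lambda/M)}\right)+\frac{\rho((\Lambda,\infty))}{\Lambda^2}. \tag{15}
$$

The first bound follows from the preservation of weight. For the second, fix $k$ and $v$, and regard $f=e^{-v\omega}/2\omega$ as a function of complex $m$. It is holomorphic for $\operatorname{Re}m>0$. There $\operatorname{Re}\omega\ge\operatorname{Re}m$, because

$$
2(\operatorname{Re}\omega)^2=|k^2+m^2|+\operatorname{Re}(k^2+m^2)\ge|m|^2+\operatorname{Re}m^2.
$$

Thus $f$ belongs to the Hardy space $H^2$ of the half-plane $\operatorname{Re}x>0$. Using $|\omega|^2=|m+ik||m-ik|$ and the Cauchy-Schwarz inequality,

$$
\|f\|_{H^2}^2=\frac1{2\pi}\int_{\operatorname{Re}m=M/2}|f|^2\,|dm|\le\frac{e^{-vM}}{4M}.
$$

This bound does not depend on $k$, which is why one set of fields serves all axial momenta.

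Decompose $f=f_1+\mathcal Bf_2$ orthogonally in $H^2$. Here $f_1$ is a polynomial of degree at most $2N-2$ divided by $\Pi$, so the rule is exact on it. Also $\|f_2\|_{H^2}\le\|f\|_{H^2}$.

For real $x>0$ the reproducing kernel gives $|f_2(x)|\le\|f_2\|_{H^2}/\sqrt{2x}$. On $M\le m\le\Lambda$ this implies

$$
|f-f_1|\le\max|\mathcal B|\,\frac{e^{-vM/2}}{2M}.
$$

The quadrature error is at most $2\|F\|^2$ times this quantity. The discarded masses contribute at most $\rho((\Lambda,\infty))e^{-v\Lambda}/2\Lambda$. Integrating both against $e^{Ev}$ gives (15).

## VI. Dimensional reduction for Gaussian probes in a fiber

Let $\Gamma\subset\mathbb R^2$ be any bounded domain, and take a massless field with Dirichlet conditions. Measure lengths and times in units of the width $R$ of $\Gamma$. The probes are Gaussians of width $\sigma$ centered at $(\mathbf y_0,z_a)$, with $\mathbf y_0\in\Gamma$ fixed and $z_a\in[0,L]$ arbitrary:

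$$
F_j=e^{-\sigma^2m_j^2/2}\psi_j(\mathbf y_0),\qquad f_{an}=e^{-\sigma^2k_n^2/2}e_n(z_a).
$$

These are Dirichlet heat kernels. For the cylinder they give the couplings used in [2].

Fix an integer $P\ge2$ and numbers $g_0,\Omega>0$. An *admissible experiment* has:

- at most $P$ two-level probes, with $\mu_a=g_aX_a$, where $X_a$ is a Pauli operator and $|g_a|\le g_0$;
- any Hamiltonian $0\le H_{\rm P}\le\Omega$ and any initial probe state;
- Gaussian switching of width $T$;
- an exact $\hat W$ whose spectral diameter is at most $\Omega$.

The last condition limits the field-mediated interaction between probes. It holds automatically for a single probe, since $\hat W$ is then a multiple of the identity.

Let $N_*$ be the least $N$ for which one $N$-field model has error at most $\varepsilon$ in every admissible experiment. Let $N_{\rm tr}$ be the same minimum over truncations. Write

$$
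\ell=\ln(1/\sigma),\qquad S=\ln(T/\varepsilon).
$$

From here on, constants may depend on $\Gamma,\mathbf y_0,L,P,g_0$ and $\Omega$.

**Result 4.** *For all sufficiently small $\sigma$, all $T\ge\ell$ and all $1/T\le\varepsilon\le1/8$, we have $N_{\rm tr}\ge c/\sigma$, whereas*

$$
\frac{\ell S}{\pi^2}-C\big[S\ln(\ell S)+\ell^2\big]\;\le\;N_*\;\le\;\frac{\ell S}{\pi^2}+C\big[S\ln(\ell S)+\ell^3\big]. \tag{16}
$$

*In particular, $N_*\sim\ell S/\pi^2$ when $S/\ell^2\to\infty$ and $(\ln S)/\ell\to0$.*

We will use two facts about $\Gamma$. The number of masses below $M$ is at most $CM^2$, by Weyl's law. Moreover, the interior local Weyl law [19, Cor. 3.1] states that

$$
\Big|\sum_{m_j\le m}\psi_j(\mathbf y_0)^2-\frac{m^2}{4\pi}\Big|\le Cm\qquad(m\ge1). \tag{17}
$$

Since $m_1>0$, summation by parts gives

$$
\int\frac{\rho(dm)}{m^2}\le C\ell,\qquad\int\frac{\rho(dm)}{m}\le\frac C\sigma,\qquad\rho((\Lambda,\infty))\le\frac{C}{\sigma^2}e^{-\sigma^2\Lambda^2/2}\quad(\Lambda\ge0).
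$$

Let $g=\max_a|g_a|$. Then $\|\bar\mu_n\|^2\le(2/L)P^2g^2e^{-\sigma^2k_n^2}$. Bounding the sums over $n$ by integrals, we find

$$
\beta^2\le Cg^2/\sigma,\qquad\|\hat A\|\le Cg^2\ell,\qquad\|\hat W\|\le Cg^2/\sigma. \tag{18}
$$

### A. How many fields suffice

Take $E=C_1\ell^{3/2}$ with $C_1$ large. Apply Result 3 with

$$
M=4E,\qquad\Lambda=\frac{\sqrt{2S+8\ell}}{\sigma},\qquad N=\Big\lceil\tfrac12+\pi^{-2}(\ell+\ln S)(S+4\ell)\Big\rceil.
$$

For small $\sigma$ we have $\ln(8\Lambda/M)\le\ell+\ln S$. Equations (15) and (18) then give

$$
\beta^2\|\delta\rho\|_E\le C\sigma\varepsilon/T. \tag{19}
$$

Next we check that the interpolating models are slow. The functions $1/2\omega^2$ and $1/2\omega^3$ are the integrals of $e^{-v\omega}/2\omega$ against $dv$ and $v\,dv$. Since $1$ and $v$ are both at most $e^{Ev}$, replacing $\rho$ by $\rho_\theta$ changes $\hat W$ and $\hat A$ by at most (19) in norm.

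Result 2 therefore applies to every $\rho_\theta$, with $A=C\ell$, $W=C/\sigma$ and $2\Omega$ in place of $\Omega$. All these interactions are $(E,\tau)$-slow with $\tau=cT/\ell$, provided $C_1$ is large enough. Result 1 bounds the error by

$$
C\sigma\varepsilon+CT^2\sigma^{-3}e^{-cT\sqrt\ell}.
$$

This is less than $\varepsilon$ for small $\sigma$, because $T\ge\ell$ and $\varepsilon\ge1/T$. The model has at most $N+CM^2$ fields, which proves the upper bound in (16).

### B. Why truncation fails

Both lower bounds come from one solvable experiment. Take two probes with $H_{\rm P}=0$ and equal couplings $g^2\le c_0\sigma$. By (18) this is admissible at all positions if $c_0$ is small. Prepare the first probe in the eigenstate $X_1=+1$, and the second in an equal superposition of $X_2=\pm1$.

The Magnus series ends at second order. The final coherence of the second probe, in the $X_2$ basis, is $\frac12e^{-d+i\Theta}$. Here

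$$
d=2\pi g^2T^2\sum_nf_{2n}^2\int\rho(dm)\,\frac{e^{-\omega^2T^2}}{\omega},\qquad\Theta=2g^2\sum_nf_{1n}f_{2n}\,\mathcal D(k_n),
$$

and

$$
\mathcal D(k)=\int\frac{\rho(dm)}{\omega}\iint_{t>t'}dt\,dt'\,\chi(t)\chi(t')\sin\omega(t-t')=\sqrt\pi\,T\int\rho(dm)\,\frac{\vartheta(\omega T)}{\omega^2}. \tag{20}
$$

The function $\vartheta(x)=2xe^{-x^2}\int_0^xe^{t^2}dt$ is positive and equals $1+O(x^{-2})$ at large $x$.

In the exact model $d\le\ln2$, since $m_1>0$ and $T\ge\ell$. Suppose another model has error at most $\varepsilon$, and let $\delta\Theta$ be its phase error. Comparing the two coherences gives $|\sin\delta\Theta|\le4\varepsilon\le\frac12$. This holds for all $g^2\le c_0\sigma$, and $\delta\Theta$ is proportional to $g^2$. By continuity,

$$
|\delta\Theta|\le2\pi\varepsilon\qquad\text{at }g^2=c_0\sigma,\text{ for all }z_1,z_2. \tag{21}
$$

Now let the model be a truncation, and set $z_1=z_2=L/2$. Every discarded subfield contributes to $\delta\Theta$ with the same sign.

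By (17), the interval $m\le1/\sigma$ carries weight at least $c/\sigma^2$, while each single mass in it carries at most $C/\sigma$. A truncation with fewer than $c'/\sigma$ subfields, for small enough $c'$, therefore discards weight at least $c/2\sigma^2$ from this interval. For $k\le1/\sigma$, Eq. (20) then gives $|\delta\mathcal D(k)|\ge cT$.

Since $\sum_{k_n\le1/\sigma}f_{1n}^2\ge c/\sigma$, we obtain $|\delta\Theta|\ge cT$. This contradicts (21) for small $\sigma$, and proves $N_{\rm tr}\ge c/\sigma$.

In this experiment the squared norm of [2] is proportional to $d$. Keeping only the lightest subfield changes it by a relative amount at most $\sigma^{-C}e^{-(m_2^2-m_1^2)T^2}$, which tends to zero. That norm correctly describes leading-order transition probabilities, but it does not control the state of the probes.

### C. How many fields are necessary

Take any model with $N_*$ fields and error at most $\varepsilon$. Define

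$$
\Sigma(s)=\int\frac{\rho(dm)}{s+m^2},
$$

and define $\Sigma'$ likewise from $\rho'$.

Integrating (21) against $e_n(z_1)e_n(z_2)$ gives $|\delta\mathcal D(k_n)|\le C\varepsilon/\sigma$ for $k_n\le1/\sigma$. For $k\ge1$, positivity of the measure gives $\mathcal D(k)=\sqrt\pi\,T\,\Sigma(k^2)[1+O(T^{-2})]$ in both models. Using $\Sigma(k^2)\le C\sigma^{-2}$ and $\varepsilon\ge1/T$, we conclude that

$$
\Delta:=\max_{1\le k_n\le1/\sigma}\big|\Sigma(k_n^2)-\Sigma'(k_n^2)\big|\le C\sigma^{-2}e^{-S}. \tag{22}
$$

The function $\Sigma'$ is rational with at most $N_*$ poles. We now show that this keeps $\Delta$ from being too small. The argument is a discrete, quantitative version of the classical lower bound for Markov functions [15].

Put $N=\max(N_*,\lceil\ell\rceil)$. We may assume $\ell S\le\sigma^{-1/2}$ and $N+1\le\ell S$, since otherwise the lower bound in (16) is immediate.

Divide the interval $I=[2\ln(\ell S),2\ell]$ of the variable $x=\ln m^2$ into $N+1$ cells of equal width $h$. Then $1/S\le h\le2$. Each quarter of a cell corresponds to an interval of $m$ of length at least $\ell Sh/8\ge\ell/8$. For small $\sigma$, this interval contains some $k_n$, and by (17) it has $\rho$-weight at least $1$.

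Choose one point $s_i=k_n^2$ in the first quarter of every cell and one in the third quarter, giving $2N+2$ points. Set $Q(\lambda)=\prod_i(s_i+\lambda)$. Let $q$ be the denominator of $\Sigma'$, of degree at most $N$.

The divided difference at the points $s_i$ annihilates polynomials of degree at most $2N$. It therefore annihilates $q^2\Sigma'$. It sends $q(s)^2/(s+\lambda)$ to $-q(-\lambda)^2/Q(\lambda)$. Applying it to $q^2(\Sigma-\Sigma')$ gives

$$
\int\rho(dm)\,\frac{q(-m^2)^2}{Q(m^2)}\le\Delta\sum_i\frac{q(s_i)^2}{\prod_{j\ne i}|s_i-s_j|}. \tag{23}
$$

Let $\lambda_l$ minimize $q(-\lambda)^2/Q(\lambda)$ over the first quarter of cell $l$. The left side of (23) is then at least

$$
Z=\sum_l\frac{q(-\lambda_l)^2}{Q(\lambda_l)}.
$$

This is positive because $q$ has at most $N$ zeros. Lagrange interpolation at the $N+1$ points $-\lambda_l$, followed by Cauchy-Schwarz, gives

$$
q(s_i)^2\le Z\sum_lQ(\lambda_l)\prod_{l'\ne l}\frac{(s_i+\lambda_{l'})^2}{(\lambda_{l'}-\lambda_l)^2}.
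$$

Insert this in (23), cancel $Z$, and use $s_i+\lambda_l\ge1$. The result is

$$
1\le\Delta\sum_{i,l}\alpha_i\gamma_l,\qquad\alpha_i=\frac{\prod_{l}(s_i+\lambda_{l})^2}{\prod_{j\ne i}|s_i-s_j|},\qquad\gamma_l=\frac{\prod_j(s_j+\lambda_l)}{\prod_{l'\ne l}(\lambda_{l'}-\lambda_l)^2}. \tag{24}
$$

To estimate these products, let $x_0$ be $\ln s_i$ or $\ln\lambda_l$, and define

$$
\varphi_+(x)=\ln(e^x+e^{x_0}),\qquad\varphi_-(x)=\ln\max\{|e^x-e^{x_0}|,\;he^{x_0}/8\}.
$$

Distinct points $\ln s_i$ are at least $h/4$ apart, as are distinct points $\ln\lambda_l$. The cutoff in $\varphi_-$ therefore changes no factor in (24).

Both functions have size and total variation $O(\ell)$ on $I$. A sum over one point per cell differs from $h^{-1}\int_I$ by at most the total variation. Each numerator and denominator in (24) has two factors per cell, apart from the omitted ones, which cost $O(\ell)$. Hence

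$$
\ln\alpha_i,\ \ln\gamma_l\le\frac2h\int_I(\varphi_+-\varphi_-)\,dx+C\ell\le\frac2h\int_{-\infty}^\infty\ln\coth\frac{|x|}2\,dx+C\ell=\frac{\pi^2}h+C\ell.
$$

The sum in (24) has at most $\sigma^{-2}$ terms, so $\Delta\ge\sigma^Ce^{-2\pi^2/h}$. Compare this with (22), using $h=2[\ell-\ln(\ell S)]/(N+1)$:

$$
N+1\ge\pi^{-2}\,[\ell-\ln(\ell S)]\,(S-C\ell).
$$

Since $N\le N_*+\ell+1$, this is the lower bound in (16), and Result 4 is proved.

### Orders of magnitude in quantum optics

For the optical parameters of [2], $R/\sigma=10^6$, and this ratio sets the scale of the lower bound on truncations. By contrast, for $\Lambda/M=10^6$ the quadrature term in (15) falls by a factor of ten for every $\pi^{-2}\ln(10)\ln(8\times10^6)\approx3.7$ added fields. The constants in (15) are explicit. We have not evaluated those in (9) and (16).

## VII. Conclusions and outlook

We have replaced the leading-order criterion for dimensional reduction by a bound on the full final state of the probes, valid to all orders in the coupling. By this standard, truncation needs a number of subfields that grows at least linearly in $R/\sigma$. Merging the heavy subfields needs only $O(\ln^3(R/\sigma))$ fields whenever $T/R\varepsilon$ is polynomial in $R/\sigma$. The reduced model is again a local, unitary 1+1 dimensional theory, and it serves all admissible probes at all axial positions.

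The results have limits. The field is scalar and starts in its vacuum, and the probes share one transverse profile. We verified slowness only for static probes with Gaussian switching. The lower bounds use pairs of probes and leave the probe Hamiltonian unchanged, so a model fitted to one particular probe could be smaller. The two sides of (16) agree to leading order only for very long interactions, and for polynomial times they differ by at least a factor of $\ln(R/\sigma)$.

Closing this gap is a natural next step. So is extending the construction to thermal states, to moving probes, and to the electromagnetic subfields of [3].

## References

[1] R. Lopp, E. Martín-Martínez and D. N. Page, Class. Quantum Grav. **35**, 224001 (2018).

[2] D. Grimmer, R. Lopp and E. Martín-Martínez, *Dimensional reduction of cavities with axial symmetry*, arXiv:2104.00745.

[3] J. Ströhle and R. Lopp, Phys. Rev. Research **6**, 013285 (2024).

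[4] F. Mascherpa, A. Smirne, S. F. Huelga and M. B. Plenio, Phys. Rev. Lett. **118**, 100401 (2017).

[5] K. Liu and J. Lu, arXiv:2408.04009.

[6] Z. Huang, Y. Zhu, G. Park and L. Lin, arXiv:2411.08741.

[7] M. P. Woods, M. Cramer and M. B. Plenio, Phys. Rev. Lett. **115**, 130401 (2015).

[8] R. Trivedi, D. Malz and J. I. Cirac, Phys. Rev. Lett. **127**, 250404 (2021).

[9] Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li and L. Lin, arXiv:2603.25708.

[10] J. Kaye, K. Chen and O. Parcollet, Phys. Rev. B **105**, 235115 (2022).

[11] S. Bravyi and D. Gosset, Commun. Math. Phys. **356**, 451 (2017).

[12] J. Jiang, N. Ju, O. Parekh, C. Rayudu and A. Zhao, arXiv:2610.02167; S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu and Z. Li, arXiv:2610.02130.

[13] D. Ingerman, V. Druskin and L. Knizhnerman, Commun. Pure Appl. Math. **53**, 1039 (2000); V. Druskin, S. Güttel and L. Knizhnerman, arXiv:2203.17052.

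[14] I. de Vega, U. Schollwöck and F. A. Wolf, Phys. Rev. B **92**, 155126 (2015).

[15] A. A. Gonchar, Math. USSR Sbornik **34**, 131 (1978).

[16] B. Beckermann and A. Townsend, *On the singular values of matrices with displacement structure*, arXiv:1609.09494.

[17] D. Slepian, Bell Syst. Tech. J. **41**, 463 (1962).

[18] A. Joye, H. Kunz and C.-E. Pfister, Ann. Phys. **208**, 299 (1991).

[19] Yu. Safarov, *Fourier Tauberian theorems and applications*, arXiv:math/0003014.
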